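# Stochastic Absorption with Non-equivalent Modes: Exact Localization Lengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the decay of transmission along an absorbing random waveguide in which every mode has its own attenuation constant and its own scattering rates. For a family of such guides we obtain the localization lengths of all transmission eigenvalues in closed form. The result holds for any number of modes and any absorption strength, with or without reciprocity. The family includes the weak-scattering limit of a multimode chain of delta scatterers with unequal mode velocities, and a randomly coupled fibre with arbitrary mode-dependent loss. The single-mode law $1/\xi=1/\xi_w+1/\xi_\alpha$ survives only as a lower bound on $1/\xi$. In wide guides it is replaced by a universal relation between $\xi$, $\xi_w$ and the decay length of radiative transfer.

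## I. INTRODUCTION

Disorder and absorption each make the transmission of a long sample exponentially small, and it is natural to ask how the two decay rates combine. Joshi, Sahoo and Jayannavar [1] studied this for a chain of delta scatterers with a factor $e^{-\alpha}$ inserted in each free flight. They found numerically that

$$\frac1\xi=\frac1{\xi_w}+\frac1{\xi_\alpha}. \tag{1}$$

Here $\xi_w=96k^2/W^2$ is the localization length without absorption, at wavenumber $k$ and disorder strength $W$, and $\xi_\alpha=1/\alpha$ is the decay length without disorder. For one mode and weak scattering, Eq. (1) also follows from the Fokker–Planck equation [2]. It has been proved with error bounds by Dorsch and Schulz-Baldes [3].

Work on $N>1$ modes has mostly assumed that all modes are statistically equivalent [4]. The reflection eigenvalues of a long absorbing guide are then known [5]. For the transmission, Misirpashaev, Paasschens and Beenakker [6] found the sum of the $N$ decay rates. For the localization length they proposed an interpolation, which in the convention of Eq. (1) reads

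$$\frac1\xi\approx\frac1{\xi_w}+\sqrt{\alpha^2+\alpha/l}, \tag{2}$$

with $l$ the mean free path. They left the exact solution open. Brouwer [7] treated $N\gg1$ when absorption dominates localization.

Recently Grabsch [8], building on Refs. [9], found all Lyapunov exponents of a lossless white-noise wire with equivalent channels and broken time-reversal symmetry. He lists anisotropic channels as an open problem. Real modes are indeed not equivalent, since a slow mode is both scattered and absorbed more per unit length than a fast one. Unequal velocities have been treated by perturbative expansions [10], and mode-dependent loss in fibres by random-matrix models [11].

Here we solve the problem with absorption and non-equivalent modes together, including the reciprocal case to which Ref. [1] belongs. As in Ref. [8], we find a stationary distribution for a $p$-dimensional space of solutions and differentiate its normalization constant. The new step is to normalize the solutions by the power they have lost, a device borrowed from Darboux and Gelfand–Levitan transformations. This makes the distribution Gaussian on a constraint surface. Section II defines the model. Section III contains the result, its proof and its consequences.

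## II. THE MODEL

There are $n\ge2$ channels. A set $\mathcal F$ of $N$ of them carries waves forward ($\epsilon_a=1$), and the rest carry waves backward ($\epsilon_a=-1$). Channel $a$ has attenuation constant $\alpha_a>0$. We write

$$\Sigma={\rm diag}(\epsilon_a),\qquad J=i\Sigma,\qquad A={\rm diag}(\alpha_a).$$

The coordinate $x$ increases towards the illuminated end. We call the guide *symmetric* if each channel $a$ has an oppositely directed partner $\bar a$ with the same parameters. The index $\beta$ is 1 for a reciprocal guide, which is always symmetric, and 2 otherwise.

The $N$-mode version of the chain of Ref. [1] is a symmetric guide with wavenumbers $K={\rm diag}(k_a)$. Its transfer matrix is $\mathsf{XM}_L\cdots\mathsf{XM}_1$, where

$$\mathsf M_j=1+JQ_j,\qquad (Q_j)_{ac}=\frac{q^{(j)}_{ac}}{2\sqrt{k_ak_c}},\qquad \mathsf X=e^{\Sigma(A-iK)}. \tag{3}$$

The $q^{(j)}$ are Hermitian $N\times N$ matrices indexed by modes, regardless of direction, and are real for $\beta=1$. They are independent, identically distributed, bounded and centred, with

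$$\langle q_{ac}\,q_{de}^*\rangle=\sigma^2[\delta_{ad}\delta_{ce}+(2-\beta)\delta_{ae}\delta_{cd}].$$

We shall show that for weak scattering this chain reduces to a case of the Stratonovich equation

$$dM=(\Sigma A\,dx+J\circ dQ)\,M,\qquad M(0)=1. \tag{4}$$

Here $Q(x)$ is a centred Brownian motion in the space $\mathcal H$ of Hermitian matrices, restricted by $Q_{\bar a\bar c}=Q_{ac}^*$ if $\beta=1$. For $C\in\mathcal H$ with zero diagonal,

$$\langle[{\rm tr}\,CQ(x)]^2\rangle=\frac{2x}\beta\sum_{a\ne c}w_{ac}|C_{ac}|^2,\qquad w_{ac}=w_{ca}>0. \tag{5}$$

The diagonal of $Q$ is independent of the rest, and its covariance is arbitrary. The scattering rate $\tilde w_{ac}=\langle|Q_{ac}(1)|^2\rangle$ equals $w_{ac}$, except that $\tilde w_{a\bar a}=2w_{a\bar a}$ for $\beta=1$.

For $\beta=1$ we also use an orthonormal basis of the real space $\{\psi:\psi_{\bar a}=\psi_a^*\}$. In this *real basis* $J$, $Q$ and $A$ are real, and $M^TJM=J$.

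We call the guide *solvable* if there are numbers $u_a>0$ such that

$$\begin{aligned}w_{ac}(u_a+u_c)&=2(\alpha_a+\alpha_c)&&\text{for opposite directions},\\ w_{ac}(u_a-u_c)&=2(\alpha_c-\alpha_a)&&\text{for equal directions},\end{aligned} \tag{6}$$

with $u_{\bar a}=u_a$ in a symmetric guide. With $b_a=\epsilon_au_a$, both lines read

$$w_{ac}(b_a-b_c)=2(\epsilon_a\alpha_c-\epsilon_c\alpha_a). \tag{7}$$

Such ratios of differences are familiar from Manakov's integrable top [12]. The $\alpha_a$ may be arbitrary: any $u_a$ that decrease with $\alpha_a$ within each direction define admissible rates. Two physical cases need no tuning.

* In the chain (3), a small uniform imaginary part $\kappa$ of the energy gives $\alpha_a=\kappa/2k_a$, while $w_{ac}=\sigma^2/4k_ak_c$. Equation (6) holds with $u_a=4\kappa k_a/\sigma^2$, whatever the wavenumbers.
* In a fibre without backscattering ($n=N$, $\beta=2$), with uniform coupling $w$ and arbitrary losses, it holds with $u_a={\rm const}-2\alpha_a/w$.

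Let $M_{\pm\pm}$ be the forward and backward blocks of $M(L)$. The transmission matrix is $t=M_{++}^{-1}$. If $T_1\ge\dots\ge T_N$ are the eigenvalues of $t^\dagger t$, we define

$$\frac1{\xi_j}=-\lim_{L\to\infty}\frac{\ln T_j}{2L},\qquad \xi=\xi_1.$$

Every solution $\psi=M\psi(0)$ obeys

$$\frac d{dx}\psi^\dagger\Sigma\psi=2\psi^\dagger A\psi. \tag{8}$$

The scattering matrix is therefore a contraction, and its blocks $r,r',t,t'$ have norm at most one. Moreover,

$$M=\begin{pmatrix}1&0\\ r&1\end{pmatrix}\begin{pmatrix}t^{-1}&0\\0&t'\end{pmatrix}\begin{pmatrix}1&-r'\\0&1\end{pmatrix}.$$

So the $N$ largest singular values of $M$ equal those of $t^{-1}$ to within a factor 4. The limits $1/\xi_j$ thus exist almost surely, and

$$\sum_{j=1}^m\frac1{\xi_j}=\Gamma_N-\Gamma_{N-m}, \tag{9}$$

where $\Gamma_p$ is the sum of the $p$ largest Lyapunov exponents of $M$. The same holds for the chain.

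## III. RESULTS AND DISCUSSION

We begin with the main result. For a set $\mathcal T\subset\mathcal F$ define an extinction rate and a signed weight by

$$\gamma_{\mathcal T}=\sum_{a\in\mathcal T}\Big(\alpha_a+\frac12\sum_{c\notin\mathcal T}\tilde w_{ac}\Big),\qquad
\pi_{\mathcal T}=\prod_{a\in\mathcal T}\frac{u_a^{2-\beta}e^{u_a}\prod_{c\notin\mathcal F}(u_a+u_c)}{\prod_{c\in\mathcal F\setminus\mathcal T}(u_a-u_c)}.$$

Let $P_m=\sum_{|\mathcal T|=m}\pi_{\mathcal T}$, and let $\mathcal D$ be the derivative with respect to $(u_a)$ in the direction $(\alpha_a)$. *For every solvable guide and every $m=1,\dots,N$,*

$$\boxed{\;\sum_{j=1}^m\frac1{\xi_j}=\mathcal D\ln P_m=\frac{\sum_{|\mathcal T|=m}\pi_{\mathcal T}\,\gamma_{\mathcal T}}{\sum_{|\mathcal T|=m}\pi_{\mathcal T}}\;} \tag{10}$$

When some $u_a$ coincide, $P_m$ is defined by continuity and the first form applies. The second form follows from the first because Eq. (6) gives $\mathcal D\pi_{\mathcal T}=\gamma_{\mathcal T}\pi_{\mathcal T}$.

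For the chain of Ref. [1], $N=1$ and $\tilde w=W^2/48k^2$. Equation (10) has one term and gives $1/\xi=\alpha+W^2/96k^2$, which is Eq. (1). A reciprocal two-mode guide has

$$\frac1\xi=\frac{u_1^2e^{u_1}\gamma_{\{1\}}-u_2^2e^{u_2}\gamma_{\{2\}}}{u_1^2e^{u_1}-u_2^2e^{u_2}}.$$

The fibre has

$$\frac1\xi=\frac{(N-1)w}2+\frac{\sum_a\alpha_ae^{-2\alpha_a/w}\prod_{c\ne a}(\alpha_c-\alpha_a)^{-1}}{\sum_ae^{-2\alpha_a/w}\prod_{c\ne a}(\alpha_c-\alpha_a)^{-1}}.$$

To prove Eq. (10), fix $1\le p\le N$. We use the following law of large numbers [13]. Suppose that independent identically distributed invertible matrices have a finite logarithmic moment and act irreducibly. Then every fixed nonzero vector almost surely grows at the top Lyapunov rate. The mean growth rate converges uniformly over unit vectors.

For $\beta=2$ we apply this to $\wedge^p\mathbb C^n$. For $\beta=1$ we apply it to the subspace spanned by isotropic $p$-planes, those with $\psi^TJ\psi=0$. This subspace contains a top singular vector of $\wedge^pM$, since $M$ is symplectic. In both cases the top rate is $\Gamma_p$.

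Because all $w_{ac}>0$, the matrices $JQ$ generate a Lie algebra whose complexification contains $\mathfrak{sl}_n$ for $\beta=2$ and $\mathfrak{sp}_n$ for $\beta=1$. These act irreducibly on the spaces just named. By the support theorem [14], the support of $M(1)$ contains $e^{\Sigma A}$ multiplied by any element of the corresponding connected group. The law of large numbers therefore applies. Hence

$$\Gamma_p=\lim_{L\to\infty}\frac1{2L}\ln\det\psi^\dagger(L)\psi(L) \tag{11}$$

for any $n\times p$ solution of rank $p$, isotropic if $\beta=1$, whose initial value is independent of $Q$.

Next we construct the normalized process. For $\beta=2$, let $V$ be a complex $n\times p$ matrix and let $E$ be $i$ times the $p\times p$ identity. For $\beta=1$, let $V$ be a real $n\times2p$ matrix in the real basis, and let $E$ range over the real $2p\times2p$ matrices with $E^2=-1$. These form the space $GL(2p,\mathbb R)/GL(p,\mathbb C)$, which carries a conjugation-invariant measure $dE$. For $\beta=2$, $dE$ is a point mass.

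Consider the equations

$$dV=J\circ dQ\,V-(JAVE+VS)\,dx,\qquad dE=[S,E]\,dx,\qquad S=V^\dagger AV. \tag{12}$$

Their solution is $V=\Psi g$ and $E=g^{-1}E_0g$, where

$$d\Psi=J\circ dQ\,\Psi-JA\Psi E_0\,dx,\qquad g'=-gS,\qquad g(0)=1.$$

Differentiation shows that $(gg^\dagger)^{-1}=1+2\int_0^x\Psi^\dagger A\Psi\,dx'$. This is the normalization by lost power. It also shows that the solution exists for all $x\ge0$.

Put $\Phi=V^\dagger JV-\frac12(E-E^\dagger)$. The noise leaves $\Phi$ unchanged, and Eq. (12) gives

$$\Phi'=SE-E^\dagger S-\{S,V^\dagger JV\}-\tfrac12[S,E+E^\dagger]=-\{S,\Phi\}. \tag{13}$$

The surface $\Phi=0$ is thus invariant.

Let the $p$ columns of $e$ span the eigenspace $Ee=ie$. On the surface, $\psi=Ve$ satisfies $\psi^\dagger\Sigma\psi=e^\dagger e>0$, and also $\psi^TJ\psi=0$ if $\beta=1$. It follows that $V^\dagger JV$ is invertible. Hence $V$ has full rank and the surface is a regular level set of $\Phi$.

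We claim that the measure

$$e^{-F}\delta(\Phi)\,dV\,dE,\qquad F=\frac\beta2\,{\rm tr}\,V^\dagger UV,\qquad U={\rm diag}(u_a), \tag{14}$$

is stationary. Write the generator of Eq. (12) as $\mathcal L=\mathcal L_0+X$, with $\mathcal L_0$ the noise part and $X$ the drift. The flows $V\mapsto e^{JQ}V$ preserve $\delta(\Phi)\,dV\,dE$, so $\mathcal L_0$ is symmetric with respect to this measure. Therefore

$$e^F\mathcal L^*e^{-F}=\tfrac12\frac{\langle dF^2\rangle}{dx}+XF-\mathcal L_0F-{\rm div}X. \tag{15}$$

We evaluate the four terms. Let $\rho=VV^\dagger$, with entries taken in the channel basis, and let

$$B={\rm diag}(b_a),\qquad G=\sum_{a,c}w_{ac}(b_a-b_c)^2|\rho_{ac}|^2.$$

The noise in $F$ is $\frac{i\beta}2{\rm tr}([\rho,B]\,dQ)$. By Eq. (5), the first term of Eq. (15) is $\beta G/4$.

In the second term, $V^\dagger UJAV$ is anti-Hermitian. Only the anti-Hermitian part of $E$ contributes, and on the surface this part is $V^\dagger JV$. Thus

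$$XF=-\beta\,{\rm tr}(UJA\rho J\rho+U\rho A\rho)=-\beta\sum_{a,c}b_a(\epsilon_a\alpha_c-\epsilon_c\alpha_a)|\rho_{ac}|^2=-\frac\beta4G.$$

The last step uses Eq. (7) and symmetrization in $a,c$. The first two terms of Eq. (15) cancel.

Applying the noise twice to $F$ and using Eq. (7) again gives

$$\mathcal L_0F=-\frac\beta2\sum_{a,c}\rho_{aa}\epsilon_c\tilde w_{ac}(b_a-b_c)=(\beta n+4-2\beta)\,{\rm tr}S-\beta p\,{\rm tr}\,\Sigma A. \tag{16}$$

Here we used ${\rm tr}\,\Sigma\rho=p$ for $\beta=2$, and ${\rm tr}\,\Sigma A=0$ for $\beta=1$.

The divergence receives three contributions.

* The term $-JAVE$ gives $\beta p\,{\rm tr}\,\Sigma A$.
* The term $-VV^\dagger AV$ gives $-[\beta n+(2-\beta)+2p]\,{\rm tr}S$, one part from each of its three factors $V$.
* By Eq. (13), $\delta(\Phi)$ adds the trace of the map $\{S,\cdot\}$ on anti-Hermitian matrices, real ones if $\beta=1$. This trace is $(2p-2+\beta)\,{\rm tr}S$.

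The motion of $E$ is a conjugation and contributes nothing. The total is ${\rm div}X=-\mathcal L_0F$, so Eq. (15) vanishes.

The total mass $Z_p(u)$ of the measure (14) is finite for all positive $u_a$, as we show below. The normalized measure annihilates $\mathcal Lf$ for all smooth $f$ of compact support. Since Eq. (12) has a unique non-exploding solution, Echeverría's theorem [15] shows that the measure is stationary.

Start the process in this measure, and let $e$ belong to $E_0$. Then $\psi=\Psi e=Vg^{-1}e$ solves Eq. (4) and qualifies for Eq. (11).

Define ${\rm vol}(e)=|\det e|^2$ for $\beta=2$, and ${\rm vol}(e)=|\det(e,e^*)|$ for $\beta=1$. The ratio

$$Y(V,E)=\frac{\det(e^\dagger V^\dagger Ve)}{{\rm vol}(e)}$$

is positive and does not depend on the choice of basis $e$ of the eigenspace of $E$. Since $g^{-1}e$ is such a basis for $E(x)$,

$$\ln\det\psi^\dagger\psi=\ln Y(V,E)+\ln{\rm vol}(e)+\beta\int_0^L{\rm tr}S\,dx.$$

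By stationarity, $L^{-1}\ln Y\to0$ in probability. The ergodic theorem and Eq. (11) now give

$$\Gamma_p=\frac\beta2\langle{\rm tr}\,V^\dagger AV\rangle=-\mathcal D\ln Z_p. \tag{17}$$

The average is finite because $Z_p$ is a Laplace transform in the $u_a$, finite on an open set.

It remains to compute $Z_p$. We may take the forward $u_a$ distinct, since finiteness and the final formula extend to the other cases by monotonicity and continuity. Constants independent of $u$ are dropped, and $\Delta$ denotes the Vandermonde determinant. We have

$$Z_p=\int f\big(\tfrac12(E-E^\dagger)\big)\,dE,\qquad f(\Omega)=\int e^{-F}\delta(V^\dagger JV-\Omega)\,dV.$$

The Fourier transform of $f$ is a Gaussian integral. Suppose that the conjugate matrix has eigenvalues $iy_j$, or $\pm iy_j$ for $\beta=1$. Then the transform is $\prod_{j=1}^p\chi(y_j)$, with $\chi(y)=\prod_{a=1}^n(u_a+i\epsilon_ay)^{-1}$. For $s>0$, the inverse transform of $\chi$ is

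$$\varphi(s)\propto\sum_{a\in\mathcal F}d_ae^{-u_as},\qquad d_a=\prod_{c\ne a}(b_c-b_a)^{-1}.$$

To invert the matrix transform we insert a Gaussian cutoff and then remove it. The cutoff replaces $f$ and $\varphi$ by Gaussian smoothings. On $s>0$ the smoothed $\varphi$ converges locally uniformly, with all its derivatives.

For $\beta=2$ we need $f$ at $\Omega=i$. It is continuous there, because the substitution $V\to V(-i\Omega)^{1/2}$ writes it as a power of $\det(-i\Omega)$ times a Laplace transform in $-i\Omega$. The eigenvalue Jacobian $\Delta(y)^2$ and Andréief's identity give $Z_p\propto\det[\varphi^{(j+k)}(1)]_{j,k=0}^{p-1}$. By the Cauchy–Binet formula this is the case $\beta=2$ of

$$Z_p\propto\sum_{\mathcal S\subset\mathcal F,\;|\mathcal S|=p}\Delta(u_{\mathcal S})^2\prod_{a\in\mathcal S}\frac{d_a\,e^{-u_a}}{u_a^{2-\beta}}. \tag{18}$$

For $\beta=1$, let $\Omega$ have eigenvalues $\pm is_k$. The eigenvalue Jacobian is now $\Delta(y^2)^2$. Harish-Chandra's formula [16] states that the average of the Fourier kernel over $O(2p)$ is proportional to $\det[\cos y_js_k]/[\Delta(y^2)\Delta(s^2)]$. Hence, almost everywhere,

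$$f(\Omega)\propto\frac{\det[\varphi^{(2j-2)}(s_k)]_{j,k=1}^p}{\Delta(s^2)}. \tag{19}$$

We also need the measure that $dE$ induces on the $s_k$. Write $E=RE_*R^{-1}$, with $E_*$ a fixed orthogonal complex structure, and put $\Theta=R^TR$. Both $GL(2p,\mathbb R)$ and $GL(p,\mathbb C)$ are unimodular. Integrating an $O(2p)$-invariant function of $E$ therefore amounts to integrating with $(\det\Theta)^{-p-1/2}d\Theta$ modulo $GL(p,\mathbb C)$.

We use that group to set the part of $\Theta$ that commutes with $E_*$ equal to 1. The anticommuting part is equivalent to a complex symmetric $p\times p$ matrix, with singular values $\mu_k<1$ and volume element $|\Delta(\mu^2)|\prod\mu_k\,d\mu_k$. In its normal form, $\Theta$ consists of blocks ${\rm diag}(1+\mu_k,1-\mu_k)$, which gives $s_k=(1-\mu_k^2)^{-1/2}$. The induced measure is thus

$$|\Delta(\mu^2)|\prod_k\frac{\mu_k\,d\mu_k}{(1-\mu_k^2)^{p+1/2}}=|\Delta(s^2)|\prod_kds_k,\qquad s_k>1.$$

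Its density cancels the denominator of Eq. (19). We expand the numerator by Cauchy–Binet and use the de Bruijn–Schur integral [17],

$$\int_{s_1>\dots>s_p>1}\det[e^{-u_as_k}]\,ds=\pm\prod_a\frac{e^{-u_a}}{u_a}\prod_{a<c}\frac{u_a-u_c}{u_a+u_c},$$

whose sign depends only on $p$. The outcome is Eq. (18) with $\beta=1$.

Setting $\mathcal S=\mathcal F\setminus\mathcal T$ in Eq. (18) gives $Z_{N-m}/Z_N\propto P_m$, with $Z_0=1$. Together with Eqs. (9) and (17), this proves Eq. (10).

We now return to the chain (3). Replace $q$ by $\lambda q$ and $\alpha_a$ by $\lambda^2\alpha_a$. Assume that none of the numbers $2k_a$ and $k_a\pm k_c$, for distinct modes, is a multiple of $\pi$. *Then, as $\lambda\to0$, the quantities $\lambda^{-2}/\xi_j$ of the chain converge to the $1/\xi_j$ of Eq. (4) with $w_{ac}=\sigma^2/4k_ak_c$.*

To see this, note that $Q_j\Sigma Q_j=0$, so that $\mathsf M_j=\exp(\lambda JQ_j)$. Removing the unitary free phases multiplies $(Q_j)_{ac}$ by $e^{i(j-1)(\epsilon_ak_a-\epsilon_ck_c)}$. By the non-resonance assumption, the covariances averaged over $j$ converge to those of $Q(1)$.

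The diffusion approximation [15] then shows that the product $M_\ell$ of $\ell=\lfloor L/\lambda^2\rfloor$ cells converges in law to $M(L)$. The second moments of $M_\ell^{\pm1}$ grow by at most a factor $1+O(\lambda^2)$ per cell, so the means of the logarithms converge too. Independence and subadditivity give

$$\min_\omega\langle\ln\|(\wedge^pM_\ell)\,\omega\|\rangle\le\ell\,\Gamma_p^{\rm chain}\le\langle\ln\|\wedge^pM_\ell\|\rangle,$$

where $\omega$ runs over the unit sphere of the irreducible space used for Eq. (11). Divide by $L$ and let $\lambda\to0$, using compactness of the sphere. As $L\to\infty$, both bounds tend to $\Gamma_p$ by the uniform law of large numbers. This proves the claim.

What is left of Eq. (1)? Let $\xi_w$ be the localization length at $A=0$, and let $1/\xi_\alpha=\min_{a\in\mathcal F}\alpha_a$. *For arbitrary rates, solvable or not,*

$$\frac1\xi\ge\frac1{\xi_w}+\frac1{\xi_\alpha}. \tag{20}$$

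For the proof, replace $A$ by $\eta A$. As in the argument of Craig and Simon [18], $\langle\ln\|\wedge^pM\|\rangle$ is subharmonic in complex $\eta$. It does not depend on ${\rm Im}\,\eta$, which only rotates the phases of $dQ$. Hence each $\Gamma_p$ is convex, and so continuous, in real $\eta$.

For $\eta\ge0$, Itô's formula gives

$$d\ln|\det M_{++}|=\Big(\eta\sum_{a\in\mathcal F}\alpha_a+\frac12\sum_{a\in\mathcal F,\,c\notin\mathcal F}\tilde w_{ac}\Big)dx-{\rm Im}\,{\rm tr}(r\,dQ_{+-}).$$

Since $\|r\|\le1$, the last term does not contribute to the growth rate, and $\Gamma_N$ is affine in $\eta$. This also checks Eq. (10) independently at $m=N$.

It follows that $1/\xi(\eta)-\eta/\xi_\alpha$ is concave on $\eta\ge0$. It is nonnegative, because Eq. (8) implies $\|t\|\le e^{-\eta L/\xi_\alpha}$. A nonnegative concave function on a half-line cannot decrease, and Eq. (20) follows.

From here on the guide is symmetric and solvable, and sums run over the $N$ modes. Put $\nu=2/\beta$, $\bar u=\sum u_a$ and $\bar\alpha=\sum\alpha_a$. The residue theorem, applied on a circle around all the $u_a$, gives

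$$P_1=\oint\frac{dz}{2\pi i}\,z^{\nu-1}e^z\prod_a\frac{z+u_a}{z-u_a}=\sum_{j\ge0}\frac{h_{j+\nu}}{j!},\qquad \sum_jh_j\tau^j=\prod_a\frac{1+u_a\tau}{1-u_a\tau}. \tag{21}$$

Under $A\to\eta A$ at fixed rates, $u_a\to\eta u_a$. Since $h_1=2\bar u$ and $h_2=2\bar u^2$, the limit $\eta\to0$ gives $1/\xi_w=\nu\bar\alpha/\bar u$.

Now take $N\ge2$ and $u_1>u_2>\cdots$, so that $\alpha_1$ is the smallest attenuation constant. As $\eta\to\infty$, the term $\mathcal T=\{1\}$ dominates Eq. (10) exponentially. Then $1/\xi(\eta)-\eta/\xi_\alpha$ tends to

$$\frac{\nu\alpha_1}{u_1}+\sum_{c>1}\Big(\frac{\alpha_c+\alpha_1}{u_1+u_c}+\frac{\alpha_c-\alpha_1}{u_1-u_c}\Big)\ge\frac{\nu\alpha_1}{u_1}+\sum_{c>1}\frac{2\alpha_c}{u_1+u_c}>\frac1{\xi_w}.$$

By concavity, the inequality (20) is strict for such a guide at every nonzero absorption. Equation (1) already fails with two modes.

Our last topic is the wide guide. Radiative transfer neglects interference and describes the channel intensities by

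$$\epsilon_a\mathcal I_a'=2\alpha_a\mathcal I_a+\sum_{c=1}^nw_{ac}(\mathcal I_a-\mathcal I_c).$$

By Eq. (7), it has the positive solution $\mathcal I_a=e^{2x/\xi_{\rm rt}}/(z_*-b_a)$. Here $z_*>\max u_a$ and $\xi_{\rm rt}$ are fixed by

$$\sum_a\frac{2u_a}{z_*^2-u_a^2}=1,\qquad \frac1{\xi_{\rm rt}}=\zeta(z_*),\qquad \zeta(z)=\sum_a\frac{2z\alpha_a}{z^2-u_a^2}. \tag{22}$$

Consider any sequence of guides with $\max u_a/\bar u\to0$. Assume also that $\max u_a\le\theta z_*$ for a fixed $\theta<1$, which means that the ratios $\mathcal I_a/\mathcal I_c$ stay bounded. *Then*

$$\frac1\xi=\frac1{\xi_{\rm rt}}\,\frac{I_{\nu-1}(y)}{I_\nu(y)}\,[1+o(1)],\qquad y=\frac{2\nu\,\xi_w}{\xi_{\rm rt}}, \tag{23}$$

where $I_\nu$ is the modified Bessel function. To prove this, it suffices to treat subsequences on which $z_*$ is bounded or tends to infinity. In both cases Eq. (22) gives $(1-\theta^2)z_*^2\le2\bar u\le z_*^2$.

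Suppose that $z_*$ is bounded. Then $\max u_a/z_*\to0$, so $z_*^2\sim2\bar u$, $1/\xi_{\rm rt}\sim\bar\alpha z_*/\bar u$ and $y\sim2z_*$. Uniformly on $|\tau|\le1$,

$$\sum_jh_j\Big(\frac\tau{\bar u}\Big)^j\to e^{2\tau},\qquad \frac{\bar u}{\bar\alpha}\sum_j(\mathcal Dh_j)\Big(\frac\tau{\bar u}\Big)^j\to2\tau e^{2\tau}.$$

By Cauchy's estimate the coefficients are bounded and converge. Dominated convergence in the series (21), after its leading power of $\bar u$ is removed, gives

$$\frac{\mathcal DP_1}{P_1}\sim\frac{\bar\alpha z_*}{\bar u}\,\frac{I_{\nu-1}(2z_*)}{I_\nu(2z_*)},$$

which is Eq. (23).

Suppose instead that $z_*\to\infty$. Then $y\ge2(1-\theta^2)z_*$, and the Bessel ratio tends to 1. Write the integrand of Eq. (21) as $z^{\nu-1}e^{\Xi(z)}$, so that $\Xi'(z_*)=0$ and $\mathcal D\Xi=\zeta$.

The expansion of $\Xi(z)-z$ in powers of $1/z$ has nonnegative coefficients, and $2\sum_a(u_a/z_*)^k\le\theta^{k-1}z_*$. On the circle $z=z_*e^{i\vartheta}$ this gives

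$${\rm Re}\,\Xi(z)-\Xi(z_*)\le-z_*(1-\cos\vartheta),\qquad \Xi(z)-\Xi(z_*)=-\tfrac12v\vartheta^2+O(z_*|\vartheta|^3),$$

with $z_*\le v=O(z_*)$. Also $\zeta(z)/\zeta(z_*)=1+O(|\vartheta|)$. All constants depend only on $\theta$. Laplace's method yields $\mathcal DP_1/P_1\sim\zeta(z_*)$, which completes the proof.

Equation (23) depends on the individual velocities and losses only through $\xi_w$ and $\xi_{\rm rt}$. For small $y$, its scaling function is $\xi_w/\xi=1+y^2/[4\nu(\nu+1)]+O(y^4)$. The first correction is thus linear in the absorption, whereas the interpolation (2) makes it a square root.

To summarize, Eq. (10) extends the additivity law of Ref. [1] to an exact formula for all localization lengths of an absorbing guide with non-equivalent modes. It is exact for the continuum model under condition (6), and it holds for the chain of delta scatterers in the weak-scattering limit. For rates that violate Eq. (6) we have established only the bound (20). Strong individual scatterers are not covered.
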